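\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cals}{\mathcal{S}}
\DeclareMathOperator{\calspdf}{\mathcal{S}_{pdfin}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\mov}{mov}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\seq}{seq}
\DeclareMathOperator{\fixg}{fix_{\mathcal{G}}}

\begin{document}

\title[Short proofs on factorials]{Short proofs of the Shen--Yuan theorems on factorials of infinite cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
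Write $\cals(x)$ for the symmetric group of a set $x$. We give short proofs of two theorems of Shen and Yuan:
\begin{enumerate}
\item In $\mathsf{ZF}$, a Dedekind infinite $\cals(x)$ admits no Dedekind finite to one map into its subgroup of permutations whose set of moved points is power Dedekind finite.
\item Consistently with $\mathsf{ZF}$, there is a finite-to-one map from $\cals(x)$ into $x$ for some infinite $x$.
\end{enumerate}
The first rests on one greedy recursion over a well-ordered group. For the second, $x$ is the set of finite-dimensional subspaces of a vector space over $\mathbb{F}_3$. We also include proofs of their results comparing $\cals(x)$ with $[x]^2$ and $[x]^3$.
\end{abstract}

\subjclass[2020]{Primary 03E10, 03E25}
\keywords{$\mathsf{ZF}$, symmetric group, finite-to-one map, Dedekind finite, permutation model}

\maketitle

\section{Introduction}
The factorial $\mathfrak{a}!$ of a cardinal $\mathfrak{a}=|x|$ is the cardinal of the group $\cals(x)$ of permutations of $x$. Its study without the axiom of choice goes back to Dawson and Howard \cite{DawsonHoward1976}, who showed that $\mathfrak{a}!$ exceeds $\mathfrak{a}$ whenever $\mathfrak{a}\geqslant3$. For power sets, Forster \cite{Forster2003} strengthened Cantor's theorem: if $x$ is infinite, then no map from $\wp(x)$ to $x$ is finite-to-one.

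In \cite{ShenYuan2018}, published as \cite{ShenYuan2020a,ShenYuan2020b}, Shen and Yuan determined how much of Forster's theorem survives for $\cals(x)$. Let $\calspdf(x)$ consist of the permutations of $x$ whose set of moved points has a Dedekind finite power set. Their first main theorem says that, when $\cals(x)$ is Dedekind infinite, every map from $\cals(x)$ to $\calspdf(x)$ has a Dedekind infinite fibre. In the opposite direction, they built a model with a finite-to-one map from $\cals(x)$ to $x$ for an infinite $x$. Both proofs are long, and we know of no later ones. Our numbered references and comparisons are to the version \cite{ShenYuan2018}.

In this paper we prove each of these two theorems, at full strength, in about a page (Theorems~\ref{main} and~\ref{fto}). The difficulty in the first is to turn a well-ordered family of permutations into sufficiently many permutations that move disjoint sets. We pass to the group generated by the family and run a greedy recursion. When it stops, at most one point of each orbit is unused, and this yields the required count. For the second theorem, we replace the lattice that Shen and Yuan construct level by level with the lattice of finite-dimensional subspaces of a vector space over $\mathbb{F}_3$. All the automorphisms we need have the form $v\mapsto v+\varphi(v)u$.

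Several ideas are taken from earlier work. The transfinite diagonalization in Theorem~\ref{main} is that of \cite{ShenYuan2018}, where it is traced to Specker \cite{Specker1954} and Shen \cite{Shen2017}. The use of induced permutations, and the plan of proving Theorem~\ref{fto} by means of a locally finite lattice, are also from \cite{ShenYuan2018}. The closest precedent for our greedy recursion is a finite one of Hu and Shen \cite[proof of Theorem~3.1]{HuShen2025}. They extract disjoint permutations from finitely many permutations $s_i$, each moving at most $n$ points, and from the quotients $s_j\circ s_i^{-1}$; their argument then appeals to the Shen--Yuan theorem. Vector spaces of atoms go back to L\"auchli \cite{Lauchli1962}; see \cite{HuMaoShen2025} for a recent use of such a space and its subspaces over $\mathbb{F}_2$.

For completeness we also prove the other two results announced in the abstract of \cite{ShenYuan2018}. These are the inequality $[\mathfrak{a}]^2<\mathfrak{a}!$ (Corollary~\ref{pairs}) and the consistency of $\mathfrak{a}!<[\mathfrak{a}]^3$ (Theorem~\ref{triples}). For the latter, the construction is essentially that of Shen and Yuan, and only the verification is shortened.

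\section{Preliminaries}
Sections 2 and 3 take place in $\mathsf{ZF}$. We write $\fin(x)$, $[x]^n$ and $\seq(x)$ for the sets of finite subsets, $n$-element subsets and finite sequences of elements of $x$. If $\mathfrak{a}=|x|$, then $[\mathfrak{a}]^n=|[x]^n|$, and likewise for other operations. The image of $y$ under a function $f$ is $f[y]$, and the restriction is $f\upharpoonright y$.

An object is \emph{explicitly defined} from some data if it is the value at those data of one fixed class function. Such definitions can be used in a transfinite recursion without any choice. We need one classical instance.

\begin{lemma}\label{code}
An injection from $\seq(\theta)$ into $\theta$ can be explicitly defined from an infinite ordinal $\theta$.
\end{lemma}
\begin{proof}
An injection $p:\theta\times\theta\to\theta$ can be explicitly defined from $\theta$ (cf.~\cite[2.1]{Specker1954}). Put $c(\emptyset)=0$ and $c(s^\frown\langle\beta\rangle)=p(c(s),\beta)$, and send $s$ to $p(\dom(s),c(s))$.
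\end{proof}

\subsection{Notions of finiteness}
\begin{definition}
A set is \emph{Dedekind finite} if $\omega$ does not inject into it, and \emph{power Dedekind finite} if its power set is Dedekind finite. A map is \emph{finite-to-one} (\emph{Dedekind finite to one}) if all its fibres are finite (Dedekind finite).
\end{definition}

We write $|x|\leqslant_{\mathrm{fto}}|y|$ ($|x|\leqslant_{\mathrm{dfto}}|y|$) if there is such a map from $x$ to $y$, and $|x|\leqslant^\ast|y|$ if a subset of $y$ can be mapped onto $x$. A well-orderable Dedekind finite set is finite. A set that injects into a proper subset of itself is Dedekind infinite.

\begin{theorem}[Kuratowski]\label{kur}
A set is power Dedekind finite if and only if it cannot be mapped onto $\omega$.
\end{theorem}
\begin{proof}
See \cite[Proposition~5.4]{Halbeisen2017}.
\end{proof}

Equivalently, $y$ is power Dedekind finite if and only if every ordinal-valued function on $y$ has finite range.

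\begin{fact}\label{closure}
If $y$ and $w$ are power Dedekind finite, then so are $y\cup w$, $y\times w$, and all subsets of $y$.
\end{fact}
\begin{proof}
Only the product needs comment. Let $f:y\times w\to\omega$. Each set $f[\{z\}\times w]$ is finite, and the function $z\mapsto\sup f[\{z\}\times w]$ on $y$ has finite range. Hence $f$ is bounded.
\end{proof}

\subsection{Induced permutations}
For $g\in\cals(x)$, put $\mov(g)=\{z\in x\mid g(z)\neq z\}$. Thus $g\in\calspdf(x)$ means that $\mov(g)$ is power Dedekind finite. By Fact~\ref{closure}, $\calspdf(x)$ is a subgroup of $\cals(x)$.

Let $g\in\calspdf(x)$ and $y\subseteq x$. All cycles of $g$ are finite, because $\omega$ does not inject into $\mov(g)$. Let $g_y$ be the permutation of $x$ obtained by deleting the points of $y$ from these cycles. That is, $g_y$ fixes $y$ pointwise, and for $z\notin y$, $g_y(z)$ is the first of $g(z),g^2(z),\dots$ that lies outside $y$. Then $\mov(g_y)\subseteq\mov(g)\setminus y$, and $g_y(z)=g(z)$ whenever $z,g(z)\notin y$.

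\section{Well-ordered groups of permutations}
This section proves the first main theorem of Shen and Yuan. We can diagonalize against a sequence of permutations as soon as we have, for each of its terms, a separate set that we know how to permute non-trivially. The following lemma provides these sets.

\begin{lemma}\label{key}
From a subgroup $G$ of $\calspdf(x)$ and a well-ordering of $G$, one can explicitly define an ordinal $\theta$, a sequence $\langle t_\gamma\mid\gamma<\theta\rangle$ in $\cals(x)$ for which the sets $\mov(t_\gamma)$ are non-empty and pairwise disjoint, and a finite-to-one map $F:G\to\fin(\theta)$.
\end{lemma}
\begin{proof}
Given $t_\delta$ for $\delta<\gamma$, let $y_\gamma=\bigcup_{\delta<\gamma}\mov(t_\delta)$. Take the least $g\in G$ with $g_{y_\gamma}\neq\mathrm{id}_x$ and put $t_\gamma=g_{y_\gamma}$; if there is no such $g$, stop. The sets $\mov(t_\gamma)$ are non-empty, pairwise disjoint, and power Dedekind finite. Since the ordinals do not inject into $\wp(x)$, the recursion stops at some $\theta$. Let $y=y_\theta$. Then $g_y=\mathrm{id}_x$ for all $g\in G$, so
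\begin{equation}\label{orbit}
\text{each orbit of $G$ has at most one point outside $y$.}
\end{equation}

It follows that
\begin{equation}\label{trace}
\text{each $g\in G$ is determined by $g\cap(y\times y)$.}
\end{equation}
Indeed, let $g,h\in G$ have the same intersection with $y\times y$, and let $z\in y$. If one of $g(z)$, $h(z)$ is in $y$, they are equal by assumption. If neither is, they are equal by \eqref{orbit}. So $h^{-1}\circ g$ fixes $y$ pointwise. It therefore permutes $x\setminus y$, and by \eqref{orbit} it is the identity.

Now define
\[
F(g)=\{\gamma<\theta\mid\mov(g)\cap\mov(t_\gamma)\neq\emptyset\}.
\]
This set is finite, being the range of an ordinal-valued function on $\mov(g)\cap y$. Fix $K\in\fin(\theta)$ and let $w=\bigcup_{\gamma\in K}\mov(t_\gamma)$. If $F(g)=K$, then $g$ fixes $y\setminus w$ pointwise, whence
\[
g\cap(y\times y)=\bigl(g\cap(w\times w)\bigr)\cup\mathrm{id}_{y\setminus w}.
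\]
By \eqref{trace}, the map $g\mapsto g\cap(w\times w)$ injects $F^{-1}[\{K\}]$ into $\wp(w\times w)$, which is Dedekind finite by Fact~\ref{closure}. As $F^{-1}[\{K\}]$ is well-ordered, it is finite.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.5]{ShenYuan2018}}]\label{main}
If $\mathfrak{a}!$ is Dedekind infinite, then $\mathfrak{a}!\nleqslant_{\mathrm{dfto}}\calspdf(\mathfrak{a})$. In particular, $\calspdf(\mathfrak{a})<\mathfrak{a}!$.
\end{theorem}
\begin{proof}
Let $|x|=\mathfrak{a}$, and suppose that $\Phi:\cals(x)\to\calspdf(x)$ is Dedekind finite to one. Fix a sequence $\langle u_n\mid n\in\omega\rangle$ of distinct permutations of $x$. We extend it to a sequence of distinct permutations indexed by all ordinals, which is impossible. So let $\alpha\geqslant\omega$, and suppose that distinct $u_\xi$ are given for $\xi<\alpha$.

Let $G$ be the subgroup of $\calspdf(x)$ generated by $\{\Phi(u_\xi)\mid\xi<\alpha\}$. The generators and their inverses are indexed by $\alpha\times2$, so the words in them are well-ordered, first by length and then lexicographically. Well-order $G$ by comparing least representing words, and let $\theta$, $\langle t_\gamma\mid\gamma<\theta\rangle$ and $F$ be given by Lemma~\ref{key}.

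The fibres of $\xi\mapsto\Phi(u_\xi)$ are Dedekind finite sets of ordinals, hence finite. Thus $\Psi(\xi)=F(\Phi(u_\xi))$ defines a finite-to-one map $\Psi:\alpha\to\fin(\theta)$, and in particular $\theta$ is infinite. Assign to $\xi<\alpha$ the sequence consisting of the natural number $|\{\eta<\xi\mid\Psi(\eta)=\Psi(\xi)\}|$ followed by the elements of $\Psi(\xi)$ in increasing order. This injects $\alpha$ into $\seq(\theta)$, so Lemma~\ref{code} gives an injection $j:\alpha\to\theta$.

Write $m_\xi=\mov(t_{j(\xi)})$. Let $u_\alpha$ agree with $t_{j(\xi)}$ on $m_\xi$ for every $\xi<\alpha$ such that $u_\xi$ fixes $m_\xi$ pointwise, and let $u_\alpha$ fix all remaining points of $x$. This is a permutation, since the sets $m_\xi$ are pairwise disjoint. For each $\xi<\alpha$, exactly one of $u_\alpha$ and $u_\xi$ fixes $m_\xi$ pointwise, so $u_\alpha\neq u_\xi$. As $u_\alpha$ is explicitly defined from $\Phi$ and $\langle u_\xi\mid\xi<\alpha\rangle$, the recursion can be carried out in $\mathsf{ZF}$.
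\end{proof}

\begin{corollary}[{\cite[Corollary~3.23]{ShenYuan2018}}]\label{pairs}
Every cardinal $\mathfrak{a}$ satisfies $[\mathfrak{a}]^2<\mathfrak{a}!$.
\end{corollary}
\begin{proof}
Transpositions give an injection of $[x]^2$ into $\calspdf(x)\setminus\{\mathrm{id}_x\}$. If $\cals(x)$ injected into $[x]^2$, it would inject into its proper subset $\calspdf(x)\setminus\{\mathrm{id}_x\}$. It would then be Dedekind infinite, and this injection would contradict Theorem~\ref{main}.
\end{proof}

\section{Permutation models}
We recall what is needed from \cite[Chap.~4]{Jech1973}. Work in set theory with choice and with a set $A$ of atoms. A group $\mathcal{G}$ of permutations of $A$ acts on all sets by $\pi(x)=\{\pi(z)\mid z\in x\}$. For $B\subseteq A$, let $\fixg(B)$ be the pointwise stabilizer of $B$. We say that $B$ \emph{supports} $x$ if every member of $\fixg(B)$ fixes $x$. The objects that hereditarily have finite supports form a transitive model of $\mathsf{ZFA}$, and so do those that hereditarily have countable supports.

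By the Jech--Sochor theorem \cite[Theorem~6.1]{Jech1973}, for such a model and any ordinal $\alpha$, the iterated power set $\wp^\alpha(A)$ of the model is $\in$-isomorphic to $\wp^\alpha(\tilde A)$ for some set $\tilde A$ in a model of $\mathsf{ZF}$. The properties established below are all expressed within $\wp^{\omega+\omega}(A)$. It therefore suffices to establish them in permutation models.

\begin{fact}\label{stab}
Let $B$ support a permutation $f$ of a set $x$, let $z\in x$, and let $\pi\in\fixg(B)$. Then $\pi$ fixes $z$ if and only if it fixes $f(z)$.
\end{fact}
\begin{proof}
We have $\pi(f(z))=f(\pi(z))$, and $f$ is injective.
\end{proof}

\subsection{A vector space model}
Give $A$ the structure of a vector space of dimension $\aleph_0$ over $\mathbb{F}_3$. Let $\mathcal{G}$ be the group of its linear automorphisms, and let $\mathcal{V}$ be the model given by finite supports. Let $L$ be the set of finite-dimensional subspaces of $A$. Its members are finite sets of atoms. Both $L$ and the vector space operations are fixed by $\mathcal{G}$, so they belong to $\mathcal{V}$.

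\begin{lemma}\label{sep}
Let $E,U,W\in L$, where $U$ and $W$ are distinct and not both included in $E$. Then some $\pi\in\fixg(E)$ fixes exactly one of $U$ and $W$.
\end{lemma}
\begin{proof}
After interchanging $U$ and $W$ if necessary, we have $W\nsubseteq E$, and either $U\subseteq E$ or $U\nsubseteq W$. Pick $w\in W\setminus E$ and $u\in A\setminus W$, taking $u\in U$ unless $U\subseteq E$. Pick a linear functional $\varphi$ on $A$ that vanishes on $E$ but not at $w$. Since $1\neq-1$ in $\mathbb{F}_3$, we may arrange that $\varphi(u)\neq-1$ by changing the sign of $\varphi$. The linear map
\[
\pi(v)=v+\varphi(v)u
\]
then has the inverse $v\mapsto v-(1+\varphi(u))^{-1}\varphi(v)u$, and it fixes $E$ pointwise. It maps $U$ onto $U$, because $U\subseteq E$ or $u\in U$. But $\pi(w)\notin W$, because $\varphi(w)\neq0$ and $u\notin W$.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.12]{ShenYuan2018}}]\label{fto}
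It is consistent with $\mathsf{ZF}$ that $\mathfrak{a}!\leqslant_{\mathrm{fto}}\mathfrak{a}$ for some infinite cardinal $\mathfrak{a}$.
\end{theorem}
\begin{proof}
The set $L$ is infinite. Let $f\in\mathcal{V}$ be a permutation of $L$, and let $E\in L$ be the span of a finite support of $f$. If $f(U)\neq U$, then $U\subseteq E$; otherwise Lemma~\ref{sep}, with $W=f(U)$, would contradict Fact~\ref{stab}. Hence the subspace
\[
\Sigma(f)=\sum_{U\in\mov(f)}U
\]
is included in $E$ and belongs to $L$. This defines, in $\mathcal{V}$, a map $\Sigma:\cals(L)\to L$. If $\Sigma(f)=W$, then $f$ moves only subspaces of $W$. There are finitely many of these, so there are finitely many such $f$. Thus $\Sigma$ is finite-to-one.
\end{proof}

\begin{xrem}
The field cannot be replaced by $\mathbb{F}_2$. Over that field, fix a vector $e\neq0$ and interchange the lines $\{0,v\}$ and $\{0,v+e\}$ for all $v\notin\{0,e\}$. This permutation is supported by $\{e\}$ and moves infinitely many subspaces.
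\end{xrem}

\subsection{A Shelah-type model}
This subsection is not used in the preceding proofs. It presents a variant of the model of \cite[\S4.3]{ShenYuan2018}, which follows a method from \cite{HalbeisenShelah1994}.

Begin with an uncountable set $A_0$ of atoms of level $0$. At stage $\alpha$, where $0<\alpha<\omega_1$, consider each fixed-point-free permutation $u$ of a countable (possibly finite or empty) set of atoms of levels below $\alpha$. If $u$ has not been considered before, add a set $T_u=\{a_{u,0},a_{u,1},a_{u,2}\}$ of three new atoms of level $\alpha$. (Formally, one builds a pure set in this way and uses it to index the atoms.) Let $A$ be the set of all these atoms. As $\omega_1$ is regular, $T_u$ is defined for every fixed-point-free permutation $u$ of a countable subset of $A$. Let $\mathcal{G}$ consist of the permutations $\pi$ of $A$ with $\pi(T_u)=T_{\pi(u)}$ for all $u$, and let $\mathcal{W}$ be the model given by countable supports.

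The \emph{blocks} are $A_0$ and the sets $T_u$. A set $C\subseteq A$ is \emph{closed} if it includes $T_u\cup\dom(u)$ whenever it meets $T_u$. Closing off in $\omega$ steps shows that every countable set of atoms lies in a countable closed set.

\begin{lemma}\label{swap}
Let $a$, $c$ be distinct atoms in one block, both outside a closed set $C$. Then some $\pi\in\fixg(C)$ agrees with the transposition $\tau$ of $a$ and $c$ on all atoms whose level is at most that of $a$.
\end{lemma}
\begin{proof}
Define $\pi$ by recursion on levels: $\pi=\tau$ on $A_0$, and $\pi(a_{u,i})=\tau(a_{\pi(u),i})$. Inductively, $\pi$ permutes each level. Since $\tau$ preserves each block, $\pi\in\mathcal{G}$. If $\pi$ fixes $\dom(u)$ pointwise, then $\pi=\tau$ on $T_u$. Hence, by induction on levels, $\pi$ fixes all atoms of $C$ and all atoms of level below that of $a$, and it agrees with $\tau$ on the level of $a$.
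\end{proof}

\begin{lemma}\label{small}
If a countable closed set $C$ supports a permutation $f$ of $A$, then $\mov(f)\subseteq C$.
\end{lemma}
\begin{proof}
Suppose that $z\in\mov(f)\setminus C$. Write $\{z,f(z)\}=\{a,b\}$, where $a\notin C$, and either $b\in C$ or the level of $b$ is at most that of $a$. The block of $a$ is uncountable or is a three-element set disjoint from $C$, so it has an element $c\notin C\cup\{a,b\}$. Lemma~\ref{swap} gives a $\pi\in\fixg(C)$ that moves $a$ and fixes $b$, contrary to Fact~\ref{stab}.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.12]{ShenYuan2018}}]\label{triples}
It is consistent with $\mathsf{ZF}$ that some Dedekind infinite cardinal $\mathfrak{a}$ satisfies $\mathfrak{a}!<[\mathfrak{a}]^3$, $[\mathfrak{a}]^3\nleqslant_{\mathrm{dfto}}\mathfrak{a}!$, and $\mathfrak{a}!\leqslant^\ast\mathfrak{a}$.
\end{theorem}
\begin{proof}
Take $\mathfrak{a}=|A|$ in $\mathcal{W}$. Every $\omega$-sequence of atoms lies in $\mathcal{W}$, so $\mathfrak{a}$ is Dedekind infinite. By Lemma~\ref{small}, the map $f\mapsto T_{f\upharpoonright\mov(f)}$ is defined for all permutations $f\in\mathcal{W}$ of $A$. It is fixed by $\mathcal{G}$, and it sends distinct permutations to disjoint three-element sets. Hence $\mathfrak{a}!\leqslant[\mathfrak{a}]^3$ and $\mathfrak{a}!\leqslant^\ast\mathfrak{a}$.

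It remains to show that, in $\mathcal{W}$, every $F:[A]^3\to\cals(A)$ has a Dedekind infinite fibre. Let $C$ be a countable closed support of $F$, let $t\in[A_0\setminus C]^3$, and let $f=F(t)$. The closed set $C\cup t$ supports $f$, so $\mov(f)\subseteq C\cup t$. Suppose that $f$ moves some $a\in t$, and pick $c\in t\setminus\{a,f(a)\}$. The permutation $\pi$ of Lemma~\ref{swap} fixes $F$ and $t$, hence $f$, and it also fixes $f(a)$. So $f(c)=f(\pi(a))=\pi(f(a))=f(a)$, which is absurd.

Thus $\mov(f)\subseteq C$, and so $\fixg(C)$ fixes $F(t)$. By Lemma~\ref{swap}, $\fixg(C)$ is transitive on $[A_0\setminus C]^3$. Therefore $F$ is constant on this set, which is Dedekind infinite in $\mathcal{W}$.
\end{proof}

\section{Conclusion}
We end by recording which parts of the original proofs are no longer needed.

(i) Lemma~\ref{key} takes the place of \cite[Lemma~3.4]{ShenYuan2018}. That lemma partitions $x$ according to which of the given permutations move each point, well-orders and counts the classes, and pairs them off in two successive recursions. It then builds permutations on the two kinds of pairs in different ways. Here there is no partition and no pairing. Because $G$ is a group, the stopping condition of a single recursion gives \eqref{orbit}, and \eqref{trace} follows at once. Working in a group also removes the case distinctions of the finite argument in \cite{HuShen2025}.

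(ii) Lemma~\ref{sep} takes the place of the construction in \cite[\S5]{ShenYuan2018}. That construction needs a covering condition, a theory of building blocks, a recursive definition of an ordering, a proof that the ordering is a lattice, and a procedure for extending automorphisms. For subspaces, the lattice structure is already given, and the automorphisms are written down by one formula.

\end{document}
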